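\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\td}{\tilde\delta}
\newcommand{\bs}{\bar\sigma}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\mspe}{\mathit{mspe}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\large\bf Nonnegative Estimation of Mean Squared Prediction Error\\
with Optimal Bias in Small Area Models}\\[.2in]
{\small\sc Summary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

An estimator of the mean squared prediction error (MSPE) of a small area
predictor is usually required to be nonnegative and to have bias
$o(m^{-1})$, where $m$ is the number of areas. We determine how small the
bias can be. In a general two level model that is analytic in its
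parameters, the MSPE of any predictor satisfying a growth bound has a
bounded nonnegative estimator with bias $O(e^{-cm})$, provided the error of
the best predictor stays away from zero. The predictor need not be a
continuous function of the data. For the usual empirical best predictors the
estimator is $m^{1/2}$-consistent. Under a tail condition its bias is at most
$Cm^{-1/2}\exp(-cmM^2)$, where $M$ is the true MSPE, however small $M$ may
be. A lower bound in the Fay--Herriot model shows that these rates cannot be
improved, except in the constants. A resampling algorithm attains any
prescribed polynomial order of bias with polynomially many resamples.\\[.1in]
{\it Some key words:} Bias correction; Bootstrap; Boundary of the parameter
space; Empirical best predictor; Mean squared prediction error.

\section{\small\sc Introduction}

Model based small area predictions are published with an estimate of their
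MSPE. The plug-in estimate has a bias of order $m^{-1}$, as large as the part
of the MSPE that comes from fitting the model. Prasad and Rao (1990) removed
this bias by linearization, and Jiang, Lahiri and Wan (2002) by the
jackknife. Such corrections can produce negative values. Building on Lahiri
and Maiti (2003), Lahiri, Maiti, Katzoff and Parsons (2006), hereafter LMKP,
obtained a nonnegative bootstrap estimator for general two level models.
Their main result, Theorem 3, gives bias $o(m^{-1})$. It assumes that the
parameter is interior, that the MSPE is smooth with a leading term of
nonvanishing gradient, and that the parameter estimator has regular bias and
variance.

Hall and Maiti (2006a, b) reduced the bias to $O(m^{-2})$ by the double
bootstrap and proposed nonnegative versions. Jiang, Lahiri and Nguyen (2018)
stressed how difficult it is to prove positivity and second order
unbiasedness together, and estimated the logarithm of the MSPE instead.
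Hirose and Lahiri (2018) obtained both properties in the Fay--Herriot model.
Jiang and Torabi (2020) gave a second order unbiased method for a broad class
of predictors. Second order accuracy is still the standard in the review by
Rao and Rao (2026).

For a given smooth function of a parameter, bias can be reduced to higher
order by iterating the bootstrap (Hall and Martin, 1988; Koltchinskii and
Zhilova, 2021; Koltchinskii, 2022), or by expansions of growing order (Chang
and Kuchibhotla, 2026). These results need bounds on the derivatives of the
target. The MSPE of a general predictor has no such bounds uniformly in $m$,
since its $l$th derivative can be of order $m^{l/2}$. Oliveira, Lei and
Tibshirani (2021) treat arbitrary estimators of normal means, but their risk
estimator is unbiased for a problem with inflated noise.

In this paper we replace $o(m^{-1})$ and $O(m^{-2})$ by $O(e^{-cm})$, keeping
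nonnegativity, and show that the exponential rate is optimal. The model must
be analytic in its parameters. This is more smoothness than LMKP ask for, but
it holds for all three families of models that they study. The gradient
condition and the conditions on the bias and variance of the parameter
estimator are dropped. We also cover parameters at or near the boundary. In a
Fay--Herriot model whose random effect variance ranges over $[a,1]$, the
smallest possible maximum bias of a nonnegative estimator lies between two
expressions of the form
\begin{equation}\label{rate}
Cm^{-1/2}\exp(-cma^2),
\end{equation}
simultaneously for all $0\le a\le 1/20$.

Section 2 describes the model, and Section 3 the idea of the construction.
The main results are in Section 4. Section 5 gives a resampling algorithm and
examples, and Section 6 some concluding remarks. All proofs are in the
Appendix.

\section{\small\sc The Two Level Model and its Predictors}

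Let $(y_j,\theta_j)$, $j=1,\ldots,m$, be independent pairs of real random
variables with
\begin{equation}\label{model}
y_j\mid\theta_j\sim F_{1j}(\cdot;\theta_j,\delta),\qquad
\theta_j\sim F_{2j}(\cdot;\delta).
\end{equation}
Only $y=(y_1,\ldots,y_m)$ is observed. Known covariates, sample sizes and
sampling variances are absorbed in the index $j$. The unknown parameter
$\delta$ lies in a compact set $\Delta_0\subset\R^k$, with $k$ fixed. Let
$g_j(u;\delta)$ be the marginal density of $y_j$ with respect to a measure
$\nu_j$, which may be discrete or continuous.

The quantity to be predicted in area $i$ is $\beta_i=h(\theta_i)$. Put
\[
g_{il}(u;\delta)=E_\delta(\beta_i^l\mid y_i=u)\,g_i(u;\delta)\quad(l=0,1,2),
\qquad \xi_i=g_{i1}/g_{i0}.
\]
The best predictor is $\xi_i(y_i;\delta)$. An empirical best predictor (EBP)
is $\xi_i(y_i;\hat\delta)$, for some estimator $\hat\delta$. We allow a
general measurable predictor $\hat\beta_i=\hat\beta_i(y_i,y_{-i})$, where
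$y_{-i}$ denotes the data from the other areas. It may involve model
selection or a preliminary test. Write
\[
M_i(\delta)=E_\delta(\hat\beta_i-\beta_i)^2,\qquad
M_{1i}(\delta)=E_\delta\{\xi_i(y_i;\delta)-\beta_i\}^2 .
\]

\section{\small\sc Estimation of the Mean Squared Prediction Error}

\subsection{\small\it Background}

The conditional MSPE given $y_{-i}$ is
\begin{equation}\label{ai}
a_i(y,\delta)=\int\big\{\hat\beta_i(u,y_{-i})^2g_{i0}(u;\delta)
-2\hat\beta_i(u,y_{-i})g_{i1}(u;\delta)+g_{i2}(u;\delta)\big\}\,\nu_i(du).
\end{equation}
The value $\xi_i(u;\delta)$ minimizes the integrand, so
\begin{equation}\label{aiprop}
E_\delta a_i(y,\delta)=M_i(\delta),\qquad a_i(y,\delta)\ge M_{1i}(\delta).
\end{equation}
Jiang and Torabi (2020) start from a similar conditional MSPE. However
irregular $a_i$ is in $y$, it is as smooth in $\delta$ as the model. The task
is to eliminate the argument $\delta$ while changing the expectation very
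little, and while changing the value little enough to keep it nonnegative.

\subsection{\small\it Removing the parameter by moving the data}

To motivate the construction, let $X\sim N(\delta,1/m)$. For every bounded
measurable $\psi$,
\[
E_\delta\{\psi(X)e^{t(\delta-X)}\}=e^{t^2/(2m)}E_\delta\psi(X-t/m).
\]
So an exponential factor in $\delta$ can be exchanged for a shift of the
data, as in the identities of Stein (1981) and Hudson (1978). Near
$\delta=X$, an analytic function of $\delta$ is a mixture of such factors, up
to an exponentially small error.

Model (\ref{model}) has no exact shift, so we build an approximate one.
Auxiliary randomization reduces the observations to independent coin tosses.
The coins are sorted into groups with nearly equal success probabilities, and
the group totals are shifted. This writes $a_i(y,\delta)$, in expectation and
up to an exponentially small error, as a statistic plus a remainder. The
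remainder is analytic on a domain of the same size and is at most half as
large. The step can therefore be repeated indefinitely. The resulting
estimator $\mspe_i$ is defined in (\ref{est}).

\section{\small\sc Theoretical Properties}

Let $\Delta\subset\R^k$ be a compact convex set containing $\Delta_0$ in its
interior, and let $\Omega\subset\mathbb C^k$ be an open neighborhood of
$\Delta$. These sets, and the positive constants $c$ and $C$, do not depend
on $i$, $j$ or $m$. We write $\|\cdot\|_p$ for the $L^p(P_\delta)$ norm.

\head{Conditions}
\begin{itemize}
\item[(C.1)] Each $g_j(u;\cdot)$ extends holomorphically to $\Omega$, and
$g_j(\cdot;\delta)$ is a positive probability density for $\delta\in\Delta$.
With $G_j(u)=\sup_{z\in\Omega}|g_j(u;z)|$, we have $\int G_j\,d\nu_j\le C$ and
\[
\lim_{\gamma\downarrow0}\ \sup_{j,m}\int G_j(u)\,
I\Big\{\min_{\delta\in\Delta}g_j(u;\delta)\le\gamma G_j(u)\Big\}\,\nu_j(du)=0 .
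\]
\item[(C.2)] $m^{-1}\sum_{j}\int|g_j(\cdot;\delta)-g_j(\cdot;\delta')|\,d\nu_j
\ge c\|\delta-\delta'\|$ for all $\delta,\delta'\in\Delta$.
\item[(C.3)] The $g_{il}(u;\cdot)$ extend holomorphically to $\Omega$ and are
real at real points. Put $G_{il}(u)=\sup_{z\in\Omega}|g_{il}(u;z)|$. There are
functions $H_i$ such that
$|\xi_i(u;\delta)|+\|\nabla_\delta\xi_i(u;\delta)\|\le H_i(u)$ on $\Delta$, and
\[
|\hat\beta_i(y)|\le H_i(y_i),\qquad
\int(H_i^2G_{i0}+H_iG_{i1}+G_{i2})\,d\nu_i\le C .
\]
\end{itemize}

Condition (C.1) asks for analyticity and a uniform version of common support,
and (C.2) for identifiability. Outside $\Delta_0$ the extended functions need
not come from a two level model. This allows a zero variance component in the
Fay--Herriot model. The only restriction on the predictor is the growth bound
in (C.3), which every EBP with $\hat\delta\in\Delta$ satisfies.

The first result removes the parameter from a general expectation.

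\head{Theorem 1:} {\it Let (C.1) and (C.2) hold and let $\varepsilon>0$. There
are $c>0$ and $m_0$ such that the following holds for $m\ge m_0$. Let $a(y,z)$
be measurable, holomorphic in $z\in\Omega$, real for real $z$, and bounded in
modulus by one. Then there is a randomized statistic $T$, with
$|T|\le1+\varepsilon$, such that for all $\delta\in\Delta_0$,}
\[
|E_\delta T-E_\delta a(y,\delta)|\le e^{-cm},\qquad
P_\delta\{|T-a(y,\delta)|>\varepsilon\}\le e^{-cm}.
\]

The next theorem is the main result. The distance of $\hat\beta_i$ from the
best predictor is measured by
\[
R_i=\int|\hat\beta_i(u,y_{-i})-\xi_i(u;\delta)|\,
\{H_i(u)G_{i0}(u)+G_{i1}(u)\}\,\nu_i(du).
\]

\head{Theorem 2:} {\it Let (C.1)--(C.3) hold and let $\varepsilon>0$. There are
constants $c,C,m_0$ and statistics $\mspe_i(y)$, with $0\le\mspe_i\le C$, such
that the following hold for all $m\ge m_0$, $1\le i\le m$ and
$\delta\in\Delta_0$.

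{\rm (i)} If $M_{1i}(\delta)\ge\varepsilon$, then
\begin{equation}
|E_\delta(\mspe_i)-M_i(\delta)|\le Ce^{-cm}.
\end{equation}

{\rm (ii)} For every $p\ge1$,
$\ \|\mspe_i-M_i(\delta)\|_p\le C\{\|R_i\|_p+(p/m)^{1/2}\}$.

{\rm (iii)} Suppose that $\|R_i\|_p\le C_0(p/m)^{1/2}$ for all $p\ge1$. Then,
with constants $c',C'>0$ that also depend on $C_0$,}
\begin{equation}
|E_\delta(\mspe_i)-M_i(\delta)|\le C'm^{-1/2}\exp\{-c'mM_i(\delta)^2\}.
\end{equation}

The hypothesis $M_{1i}(\delta)\ge\varepsilon$ is implied by the conditions of
LMKP. Indeed, a nonnegative function with bounded second derivatives cannot be
near zero at an interior point where its gradient is bounded away from zero.
Parts (ii) and (iii) need no lower bound on $M_{1i}$. For an EBP with
$\hat\delta\in\Delta$, the first factor in the integral defining $R_i$ is at
most $H_i(u)\|\hat\delta(u,y_{-i})-\delta\|$. Hence $\|R_i\|_2$ is typically
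$O(m^{-1/2})$, and (ii) then gives the usual order of variability.

For the lower bound consider the Fay and Herriot (1979) model
\begin{equation}\label{FH}
y_j\mid\theta_j\sim N(\theta_j,1),\qquad\theta_j\sim N(0,A),\qquad 0\le A\le1,
\end{equation}
with $\beta_i=\theta_i$. Let $\hat\beta_i=\hat Ay_i/(1+\hat A)$, where
$\hat A=\min\{1,(m^{-1}\sum y_j^2-1)_+\}$ is the maximum likelihood estimator.

\head{Theorem 3:} {\it In model (\ref{FH}) there are $C$ and $m_0$ such that,
for $m\ge m_0$ and $m^{-1/2}\le t\le1/20$, every nonnegative statistic $T$
satisfies
\[
\sup_{t\le A\le4t}|E_AT-M_i(A)|\ge t\exp(-Cmt^2).
\]
Moreover, the hypotheses of Theorem 2(iii) hold uniformly over $A\in[0,1]$.}

\medskip
Since $M_i(A)\ge A/2$, Theorem 2(iii) and the choice $t=\max(a,m^{-1/2})$ in
Theorem 3 give (\ref{rate}). Three cases are worth recording. For fixed $a>0$
the optimal bias is exponentially small in $m$, and no smaller. A nonnegative
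estimator can be second order unbiased uniformly over $[a,1]$ if
$a\ge C(m^{-1}\log m)^{1/2}$, but not if $a\le c(m^{-1}\log m)^{1/2}$. Over the
full range $[0,1]$ the optimal bias has exact order $m^{-1/2}$. It is well
known that range constraints can rule out exact unbiasedness (LaMotte, 1973;
Jacob and Thiery, 2015); Theorem 3 quantifies this for the MSPE.

\section{\small\sc Implementation and Examples}

\subsection{\small\it A resampling algorithm}

The estimator in Theorem 2 is cumbersome to compute. Its existence, however,
forces the following simple algorithm to stop. The algorithm needs only
simulation from (\ref{model}) and evaluation of the marginal likelihood. The
stopping argument is the potential argument of boosting, as used for
multicalibration by H\'ebert-Johnson et al.\ (2018).

Fix a tolerance $\tau$ and a constant $\bar M$ at least as large as the bound
on $\mspe_i$ in Theorem 2. Let $\delta_1,\ldots,\delta_J\in\Delta_0$ be a
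$(\tau/m)$-net with $J\le C(m/\tau)^k$. Let $w_l(y)$ be the posterior
probability of $\delta_l$ under the uniform prior on the net. Start from any
statistic $T=T^{(0)}$ with values in $[0,\bar M]$, such as a truncated plug-in
estimator.
\begin{enumerate}
\item For each $l$, draw fresh resamples $(y^*,\theta^*)$ at $\delta_l$, in
$\lceil C\log(m/\tau)\rceil$ batches of size $\lceil C\tau^{-2}\rceil$. Let
$\hat b_l$ be the median of the batch means of
$T(y^*)-\{\hat\beta_i(y^*)-h(\theta_i^*)\}^2$.
\item If all $|\hat b_l|\le\tau$, stop. Otherwise choose $l$ with
$|\hat b_l|>\tau$, replace $T$ by $T-(\tau/2)\,{\rm sign}(\hat b_l)\,w_l$
truncated to $[0,\bar M]$, and return to step 1.
\end{enumerate}
Write ${\rm rmse}(T)^2=J^{-1}\sum_lE_{\delta_l}\{T-M_i(\delta_l)\}^2$.

\head{Theorem 4:} {\it Let (C.1)--(C.3) hold, and suppose that
$M_{1i}(\delta)\ge\varepsilon$ and $E_\delta(\hat\beta_i-\beta_i)^4\le C$ on
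$\Delta_0$. Let the constants in step 1 be large enough. There are $c>0$ and
$m_0$ such that, for $m\ge m_0$ and $e^{-cm}\le\tau\le1/2$, the following
holds with simulation probability at least $1-\tau$. The algorithm stops after
at most $4J\bar M^2\tau^{-2}$ updates, and its output $T\ge0$ satisfies}
\[
\sup_{\delta\in\Delta_0}|E_\delta T-M_i(\delta)|\le C\tau,\qquad
{\rm rmse}(T)\le{\rm rmse}(T^{(0)})+2\,{\rm rmse}(\mspe_i).
\]

Thus, for each fixed $K$, bias $O(m^{-K})$ costs polynomially many resamples.

\subsection{\small\it Three models}

Let $\theta_j\sim N(x_j^T\lambda,A)$ and $\delta=(\lambda^T,A)^T$. Suppose that
$\|x_j\|\le C$ and that the eigenvalues of $m^{-1}\sum x_jx_j^T$ are at least
$c$. Let $c\le s_j\le C$ and $2\le n_j\le C$ be known. The three families
studied by LMKP are as follows.
\begin{center}
\begin{tabular}{lll}
Model I & $y_j\mid\theta_j\sim N\{h(\theta_j),s_j\}$ & $h(\theta)=\theta$\\
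Model II & $y_j\mid\theta_j\sim{\rm Binomial}\{n_j,h(\theta_j)\}$ &
$h(\theta)=e^\theta/(1+e^\theta)$\\
Model III & $y_j\mid\theta_j\sim N\{h(\theta_j),s_j\}$ & $h(\theta)=e^\theta$
\end{tabular}
\end{center}

\head{Proposition 1:} {\it In Models I--III, let $\Delta_0$ be a compact set on
which $A>0$, and let $|\hat\beta_i|\le C(1+|y_i|)^C$. Then (C.1)--(C.3) hold
for suitable $\Delta$ and $\Omega$. Every EBP with $\hat\delta\in\Delta$ obeys
such a bound. In Model I, $A=0$ may be allowed.}

\section{\small\sc Discussion}

In analytic models, nonnegativity is compatible with bias correction of every
order, and irregularity of the predictor is no obstacle. In the Fay--Herriot
model the attainable accuracy is governed by the single quantity $mM_i^2$. The
conflict between positivity and second order unbiasedness near a zero variance
component is therefore shared by all methods. Theorem 1 is not tied to squared
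error, and applies to any risk of the form $E_\delta a(y,\delta)$ with $a$
bounded and holomorphic.

The results are asymptotic. The constants in the proofs are far too large to
guide practice at moderate $m$, and we have not studied the algorithm
numerically. Theorem 2(ii) gives the order of the variability of $\mspe_i$, but
not asymptotic efficiency. Models with only finitely many derivatives are not
covered.

\begin{center}{\large\sc References}\end{center}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item {\sc Chang}, W. \& {\sc Kuchibhotla}, A.K. (2026). Sharp debiasing for
smooth functional estimation in Banach spaces. arXiv:2604.01470.
\item {\sc Fay}, R.E. \& {\sc Herriot}, R.A. (1979). Estimates of income for
small places: An application of James--Stein procedures to census data.
{\it J. Am. Statist. Assoc.} {\bf 74}, 269--77.
\item {\sc Hall}, P. \& {\sc Maiti}, T. (2006a). On parametric bootstrap methods
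for small area prediction. {\it J. R. Statist. Soc.} B {\bf 68}, 221--38.
\item {\sc Hall}, P. \& {\sc Maiti}, T. (2006b). Nonparametric estimation of
mean-squared prediction error in nested-error regression models.
{\it Ann. Statist.} {\bf 34}, 1733--50.
\item {\sc Hall}, P. \& {\sc Martin}, M.A. (1988). On bootstrap resampling and
iteration. {\it Biometrika} {\bf 75}, 661--71.
\item {\sc H\'ebert-Johnson}, U., {\sc Kim}, M.P., {\sc Reingold}, O. \&
{\sc Rothblum}, G.N. (2018). Multicalibration: Calibration for the
(computationally-identifiable) masses. {\it Proc. Mach. Learn. Res.} {\bf 80},
1939--48.
\item {\sc Hirose}, M.Y. \& {\sc Lahiri}, P. (2018). Estimating variance of
random effects to solve multiple problems simultaneously. {\it Ann. Statist.}
{\bf 46}, 1721--41.
\item {\sc Hudson}, H.M. (1978). A natural identity for exponential families
with applications in multiparameter estimation. {\it Ann. Statist.} {\bf 6},
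473--84.
\item {\sc Ingham}, A.E. (1934). A note on Fourier transforms.
{\it J. London Math. Soc.} {\bf 9}, 29--32.
\item {\sc Jacob}, P.E. \& {\sc Thiery}, A.H. (2015). On nonnegative unbiased
estimators. {\it Ann. Statist.} {\bf 43}, 769--84.
\item {\sc Jiang}, J., {\sc Lahiri}, P. \& {\sc Nguyen}, T. (2018). A unified
Monte-Carlo jackknife for small area estimation after model selection.
{\it Ann. Math. Sci. Appl.} {\bf 3}, 405--38.
\item {\sc Jiang}, J., {\sc Lahiri}, P. \& {\sc Wan}, S.-M. (2002). A unified
jackknife theory for empirical best prediction with M-estimation.
{\it Ann. Statist.} {\bf 30}, 1782--810.
\item {\sc Jiang}, J. \& {\sc Torabi}, M. (2020). Sumca: simple, unified,
Monte-Carlo-assisted approach to second-order unbiased mean-squared prediction
error estimation. {\it J. R. Statist. Soc.} B {\bf 82}, 467--85.
\item {\sc Koltchinskii}, V. (2022). Estimation of smooth functionals in
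high-dimensional models: Bootstrap chains and Gaussian approximation.
{\it Ann. Statist.} {\bf 50}, 2386--415.
\item {\sc Koltchinskii}, V. \& {\sc Zhilova}, M. (2021). Efficient estimation
of smooth functionals in Gaussian shift models. {\it Ann. Inst. H. Poincar\'e
Probab. Statist.} {\bf 57}, 351--86.
\item {\sc Lahiri}, S.N. \& {\sc Maiti}, T. (2003). Nonnegative mean squared
prediction error estimation in small area estimation. Preprint,
arXiv:math/0604075.
\item {\sc Lahiri}, S.N., {\sc Maiti}, T., {\sc Katzoff}, M. \& {\sc Parsons}, V.
(2006). Resampling based empirical prediction: An application to small area
estimation. arXiv:math/0604513.
\item {\sc LaMotte}, L.R. (1973). On non-negative quadratic unbiased estimation
of variance components. {\it J. Am. Statist. Assoc.} {\bf 68}, 728--30.
\item {\sc Oliveira}, N.L., {\sc Lei}, J. \& {\sc Tibshirani}, R.J. (2021).
Unbiased risk estimation in the normal means problem via coupled bootstrap
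techniques. arXiv:2111.09447.
\item {\sc Prasad}, N.G.N. \& {\sc Rao}, J.N.K. (1990). The estimation of the
mean squared error of small-area estimators. {\it J. Am. Statist. Assoc.}
{\bf 85}, 163--71.
\item {\sc Ransford}, T. (1995). {\it Potential Theory in the Complex Plane}.
Cambridge University Press.
\item {\sc Rao}, J.N.K. \& {\sc Rao}, J.S. (2026). Inferential issues in
model-based small area estimation: Some history and selective recent advances.
arXiv:2611.04281.
\item {\sc Stein}, C.M. (1981). Estimation of the mean of a multivariate normal
distribution. {\it Ann. Statist.} {\bf 9}, 1135--51.
\end{description}}

\begin{center}{\Large\sc Appendix: Proofs}\end{center}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Put $\eta=(\log m)^{-3}$ and $n=\lceil\eta^{-2}\rceil$. The construction uses a
small fixed number $r>0$. Generic constants $c,C$, and those implied by
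$O(\cdot)$, do not depend on $r$, while $c_r,C_r$ may. We first take $r$
sufficiently small and then take $m\ge m_0(r)$. Minimizers are chosen
measurably.

\head{Lemma 1:} {\it Assume (C.1) and (C.2). After a randomization that does
not depend on $\delta$, there are an observable $\sigma$-field $\cF$ and an
event $\cE\in\cF$, with $P_\delta(\cE^c)\le Ce^{-cm}$ for $\delta\in\Delta$,
such that the following hold on $\cE$.

{\rm (a)} There are $N$ disjoint $\cF$-measurable groups $B$ of $n$ areas each,
with $cm\le Nn\le m$. The data are determined by $\cF$ and a binary vector
$\sigma=(\sigma_j:j\in\bigcup B)$. Given $\cF$, the $\sigma_j$ are independent
with success probabilities $\pi_j(\delta)$.

{\rm (b)} On a fixed complex neighborhood $\Omega_1$ of $\Delta$, the $\pi_j$
are holomorphic, $|\pi_j|\le C$, and $c_0\le{\rm Re}\,\pi_j\le1-c_0$ for a
constant $c_0>0$. If $\pi_B$ is their average over $B$, then
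$|\pi_j-\pi_B|\le\eta$ on $\Omega_1$ for $j\in B$.

{\rm (c)} $N^{-1}\sum_B\{\pi_B(\delta)-\pi_B(\delta')\}^2\ge
c\|\delta-\delta'\|^2$ for all $\delta,\delta'\in\Delta$.}

\head{Proof:} Fix $\delta^\circ\in\Delta$ and draw independent $y_j^\circ$ from
$g_j^\circ=g_j(\cdot;\delta^\circ)$. Let $u_j\ge u_j'$ be the ordered values of
$y_j,y_j^\circ$. Let $\sigma_j=I(y_j>y_j^\circ)$, with ties broken by a fair
coin. Given all the pairs $(u_j,u_j')$, the $\sigma_j$ are independent with
\[
\pi_j(\delta)=\frac{g_j(u_j;\delta)g_j^\circ(u_j')}
{g_j(u_j;\delta)g_j^\circ(u_j')+g_j(u_j';\delta)g_j^\circ(u_j)} .
\]
Let $Y_j=\{u:\min_\Delta g_j(u;\cdot)>\gamma G_j(u)\}$, with $\gamma$ fixed
below. Call $j$ usable if $u_j,u_j'\in Y_j$. For such $j$, divide the numerator
and denominator by $G_j(u_j)G_j(u_j')$. Each product is then bounded by one on
$\Omega$ and exceeds $\gamma^2$ on $\Delta$. Cauchy's estimates give the first
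assertion of (b), on a neighborhood depending only on $\gamma$.

Fix $\delta\ne\delta'$ and put
$D_j(u,u')=g_j(u;\delta)g_j(u';\delta')-g_j(u;\delta')g_j(u';\delta)$. For
usable $j$, subtraction gives
\[
|\pi_j(\delta)-\pi_j(\delta')|\ge
\frac{\gamma^2|D_j(u_j,u_j')|}{4G_j(u_j)G_j(u_j')}.
\]
Under any parameter in $\Delta$, the density of $(y_j,y_j^\circ)$ on $Y_j^2$ is
at least $\gamma^2G_j(u)G_j(u')$. Hence
\[
E\{|\pi_j(\delta)-\pi_j(\delta')|\,I(j\mbox{ usable})\}
\ge\frac{\gamma^4}{4}\iint_{Y_j^2}|D_j| .
\]
Integrating out $u'$ shows that
$\iint|D_j|\ge\int|g_j(\cdot;\delta)-g_j(\cdot;\delta')|$. Also
$|D_j|\le C\|\delta-\delta'\|G_j(u)G_j(u')$, with $C$ free of $\gamma$. By
(C.1) and (C.2) we can therefore fix $\gamma$ so small that
\begin{equation}\label{ident}
m^{-1}\sum_{j\ \rm usable}|\pi_j(\delta)-\pi_j(\delta')|/\|\delta-\delta'\|
\end{equation}
has expectation at least $2c$, for some $c>0$. With
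$e=(\delta-\delta')/\|\delta-\delta'\|$, the summands equal
$|\int_0^1e^T\nabla\pi_j\{\delta'+s(\delta-\delta')\}\,ds|$. They are bounded
and uniformly Lipschitz in $(\delta,\delta',e)$. Let $\cE$ be the event that
(\ref{ident}) is at least $c$ for all $\delta\ne\delta'$. Hoeffding's
inequality on a fixed finite net of such triples gives
$P(\cE^c)\le Ce^{-cm}$.

Now shrink the neighborhood to $\Omega_1$, and cover it by finitely many
polydiscs whose doubles lie in the original one. On each polydisc, truncate the
Taylor series at degree $C\log(1/\eta)$ and round the coefficients. This
divides the possible functions $\pi_j$ into at most
$\exp\{C\log^{k+1}(1/\eta)\}=m^{o(1)}$ classes of diameter at most $\eta$ in
the supremum norm on $\Omega_1$. Split the usable areas of each class into
groups of size $n$. Only $nm^{o(1)}=o(m)$ usable areas are left over. Let
$\cF$ be generated by all the pairs and by the coins of the ungrouped areas.

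On $\Delta$ we have $\|\nabla\pi_j-\nabla\pi_B\|\le C\eta$. So dropping the
leftover areas and replacing $\pi_j$ by $\pi_B$ changes (\ref{ident}) by
$o(1)$. Boundedness of the summands gives $Nn\ge cm$, and the Cauchy--Schwarz
inequality gives (c).\hfill$\square$

\medskip
For $t\in\R^k$ put
\[
\ell(t)=r\|t\|^{1/2}+\eta\|t\|+\|t\|^2/m .
\]

\head{Lemma 2:} {\it Fix $c_2>0$ and $C_1\ge1$. There is a function
$\bar q\ge0$, supported on $\{\|t\|\le r^3m\}$, with
$\int\bar q(t)e^{C_1\ell(t)}dt\le Cr$ and with the following property. Let $F$
be holomorphic and bounded by one on
$\{w\in\mathbb C^k:\max_j|w_j|<c_2r\}$, and real at real points. Then there is
a real function $q_F$, linear in $F$, such that $|q_F|\le\bar q$ and}
\[
\Big|F(w)-F(0)-\int q_F(t)e^{t^Tw}dt\Big|\le e^{-c_rm}
\qquad(w\in\R^k,\ \|w\|\le r^3/2).
\]

\head{Proof:} We use the classical product construction of Ingham (1934). Let
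$b_l$ be proportional to $\{l\log^2(e+l)\}^{-1}$, with $\sum_{l\ge1}b_l=1$, and
put
\[
\kappa_0(\zeta)=\frac{\sin2\zeta}{\pi\zeta}
\prod_{l\ge1}\frac{\sin b_l\zeta}{b_l\zeta},\qquad
\omega(x)=\frac{x}{\log^2(e+x)} .
\]
The function $\omega$ is increasing and subadditive, and $\omega(x)\le x$. We
have $|\sin\zeta/\zeta|\le e^{|{\rm Im}\,\zeta|}\min(1,1/|\zeta|)$. For large
$|\zeta|$, at least $c\omega(|\zeta|)$ indices satisfy $b_l|\zeta|\ge e$. Hence
\[
|\kappa_0(\zeta)|\le C\exp\{3|{\rm Im}\,\zeta|-c\omega(|\zeta|)\}.
\]
The Fourier transform $\chi$ of $\kappa_0$ is the indicator of $[-2,2]$
convolved with a probability measure on $[-1,1]$. So $0\le\chi\le1$, and
$\chi=1$ on $[-1,1]$.

Let $\epsilon=r^2$ and $\kappa(t)=\epsilon\kappa_0(\epsilon t)e^{-2C_1t^2/m}$.
Let $\varphi$ be the $N(0,4C_1/m)$ density and $\iota=\sqrt{-1}$. For real $w$,
\[
\hat\kappa(w)=\int\kappa(t)e^{tw}dt=\int\chi(v/\epsilon)\varphi(v+\iota w)\,dv .
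\]
Since $\int\varphi(v+\iota w)\,dv=1$, it follows that
\begin{equation}\label{khat}
|\hat\kappa(w)-1|\le2\exp\{m(w^2-\epsilon^2)/(8C_1)\}.
\end{equation}
Let $L=\lfloor\epsilon^2m/(2C_1)\rfloor$. For $1\le l\le L$, apply Cauchy's
estimate on the circle $|\zeta-t|=l/\epsilon$. On this circle
${\rm Re}\,\zeta^2\ge t^2/2-3l^2/\epsilon^2$ and
$\omega(\epsilon|\zeta|)\ge\omega(\epsilon|t|)-l$. This gives
\begin{equation}\label{kder}
|\kappa^{(l)}(t)|\le C(C\epsilon)^l\,\epsilon
\exp\{-c\omega(\epsilon|t|)-C_1t^2/m\},
\end{equation}
which also holds for $l=0$.

Write $F(w)=\sum F_\alpha w^\alpha$, so that
$|F_\alpha|\le(c_2r)^{-|\alpha|}$. Define
\[
q(t)=\sum_{1\le|\alpha|\le L}(-1)^{|\alpha|}F_\alpha
\prod_{j=1}^k\kappa^{(\alpha_j)}(t_j).
\]
By (\ref{kder}), and because $\epsilon/r=r$,
\begin{equation}\label{qbound}
|q(t)|\le Cr\,\epsilon^k\exp\{-c\omega(\epsilon\|t\|)-C_1\|t\|^2/m\}.
\end{equation}
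Let $q_F$ and $\bar q$ be the restrictions to $\{\|t\|\le r^3m\}$ of $q$ and of
the right side of (\ref{qbound}). On this set
$C_1\eta\|t\|\le(c/2)\omega(\epsilon\|t\|)$ for $m\ge m_0(r)$, since
$\eta\log^2m\to0$. Also $r\|t\|^{1/2}=\|\epsilon t\|^{1/2}$. The substitution
$s=\epsilon t$ now gives $\int\bar qe^{C_1\ell}\le Cr$.

Integration by parts gives
\[
\int q(t)e^{t^Tw}dt=\sum_{1\le|\alpha|\le L}F_\alpha w^\alpha
\prod_j\hat\kappa(w_j).
\]
For $\|w\|\le r^3/2$ this differs from $F(w)-F(0)$ by at most $e^{-c_rm}$, by
(\ref{khat}) and the geometric decay of the Taylor series. Finally,
$t^Tw-C_1\|t\|^2/m\le-r^6m/2$ when $\|t\|>r^3m$. By (\ref{qbound}), the
truncation of $q$ costs at most $Ce^{-r^6m/2}$.\hfill$\square$

\medskip
Until the proof of Theorem 1 we work on $\cE$, and all expectations and norms
are conditional on $\cF$. Let $\bs_B$ be the mean of the coins in $B$, and put
\[
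\rho(\sigma,\delta)^2=N^{-1}\sum_B\{\bs_B-\pi_B(\delta)\}^2 .
\]
Let $\td=\td(\sigma)$ minimize $\rho(\sigma,\cdot)$ over $\Delta$. Lemma 1(c)
gives, for $\delta\in\Delta$,
\begin{equation}\label{pilot}
\|\td-\delta\|\le C\rho(\sigma,\delta),\qquad
N^{-1}\sum_B\nabla\pi_B(\delta)\nabla\pi_B(\delta)^T\ge cI_k .
\end{equation}
Hoeffding's inequality gives $E_\delta\exp[n\{\bs_B-\pi_B(\delta)\}^2]\le3$.
Writing $\rho=\rho(\sigma,\delta)$, we get
$E_\delta e^{Nn\rho^2}\le3^N\le e^{2Nn\eta^2}$. Choose $c_1$ with
$2c_1m\le Nn$. Then
\begin{equation}\label{tail}
E_\delta\{e^{c_1m\rho^2}I(\rho>s)\}\le e^{-c_1ms^2/2}\qquad(s\ge3\eta).
\end{equation}

Call $\sigma$ {\it regular} if $\rho(\sigma,\td)\le r^2$ and $\td$ is within
$r$ of $\Delta_0$. Put $D_\sigma=\{z\in\mathbb C^k:\|z-\td\|<r\}$. By
(\ref{pilot}),
\begin{equation}\label{reg}
\delta\in\Delta_0,\ \ \rho(\sigma,\delta)\le r^2\quad\Longrightarrow\quad
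\sigma\mbox{ is regular and }\delta\in D_\sigma .
\end{equation}
A {\it local family} $a$ assigns to each regular $\sigma$ a bounded holomorphic
function $a(\sigma,\cdot)$ on $D_\sigma$, real at real points. We set
$a(\sigma,z)=0$ for all other $(\sigma,z)$. Write
$a^*(\sigma)=\sup_z|a(\sigma,z)|$ and $\|a\|=\max_\sigma a^*(\sigma)$. The next
lemma is the central step.

\head{Lemma 3:} {\it There are real points $\delta^\dagger(\sigma)$, defined
for regular $\sigma$, with $\|\delta^\dagger-\td\|\le Cr^2$, and a linear map
$S$ from local families to local families, with the following properties. Put
$Ua(\sigma)=a(\sigma,\delta^\dagger)$ for regular $\sigma$, and $Ua(\sigma)=0$
otherwise. For all $\delta\in\Delta_0$ and $p\ge1$,}
\begin{align}
\|Sa\|&\le Cr\|a\|,\label{S1}\\
\|(Sa)^*\|_p&\le Cr(\|a^*\|_p+\|a\|/m),\label{S2}\\
|E_\delta\{a(\sigma,\delta)-Ua(\sigma)-Sa(\sigma,\delta)\}|
&\le e^{-c_rm}\|a\|.\label{S3}
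\end{align}

\head{Proof:} {\it Step 1: local coordinates.} Fix a Lipschitz function
$V:\R\to[0,1]$ that equals one on $[c_0/2,1-c_0/2]$ and vanishes outside
$[c_0/4,1-c_0/4]$. Put
\[
\psi_B(\sigma,z)=\logit\pi_B(z)-\logit\bs_B
\]
if $V(\bs_B)>0$, and $\psi_B=0$ otherwise. Then
$|\psi_B(\sigma,z)|\le C|\bs_B-\pi_B(z)|$. Fix a finite net of $\Delta$ whose
mesh is small but independent of $r$. Let $d_B$ be the value of $\nabla\pi_B$
at the net point nearest to $\td$, and define
\[
\Lambda(\sigma,z)=N^{-1}\sum_BV(\bs_B)\psi_B(\sigma,z)\,d_B .
\]
Thus $\|\Lambda(\sigma,\delta)\|\le C\rho(\sigma,\delta)$ for
$\delta\in\Delta$.

Let $\sigma$ be regular. The fraction of groups with $V(\bs_B)\ne1$ is
$O(r^4)$. So the Jacobian of $\Lambda(\sigma,\cdot)$ at $\td$ differs by
$O({\rm mesh}+r^4)$ from
\[
N^{-1}\sum_B\frac{\nabla\pi_B(\td)\nabla\pi_B(\td)^T}
{\pi_B(\td)\{1-\pi_B(\td)\}} .
\]
By (\ref{pilot}) it has a bounded inverse. The second derivatives of $\Lambda$
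are bounded, and $\|\Lambda(\sigma,\td)\|\le Cr^2$. By the inverse function
theorem, $\Lambda(\sigma,\cdot)$ is injective on $D_\sigma$, and its image
contains a polydisc of radius $c_2r$ about zero, with $c_2$ free of $r$. The
inverse maps real points to real points, by conjugate symmetry. Put
\[
\delta^\dagger=\Lambda(\sigma,\cdot)^{-1}(0),\qquad
F_\sigma(w)=a\{\sigma,\Lambda(\sigma,\cdot)^{-1}(w)\}.
\]
Then $\|\delta^\dagger-\td\|\le Cr^2$, $|F_\sigma|\le a^*(\sigma)$ and
$F_\sigma(0)=Ua(\sigma)$.

\smallskip
{\it Step 2: shifting the group totals.} For $\|t\|\le r^3m$ let
$\bar v_B=V(\bs_B)\,t^Td_B/N$. Independently over groups, round $\bar v_B$ at
random to an adjacent integer $v_B$, with mean $\bar v_B$. Then
\begin{equation}\label{v}
{\rm var}(v_B)\le E|v_B|=|\bar v_B|\le C\|t\|/N,\qquad
|v_B|/n\le C\|t\|/m+1/n\le Cr^3 .
\end{equation}
Change the total of group $B$ by $v_B$, by flipping $|v_B|$ coins chosen
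uniformly among those of the appropriate value. This is possible because
$v_B=0$ unless $c_0/4\le\bs_B\le1-c_0/4$. Call the result $\sigma'$. For regular
$\sigma$, accept the move if
\begin{equation}\label{accept}
\sum_B|v_B|\le C\|t\|,\qquad
\sup_{\|z-\td\|\le2r}\Big|\sum_B(v_B-\bar v_B)\psi_B(\sigma,z)\Big|
\le Cr\|t\|^{1/2}.
\end{equation}
For $\|z-\td\|\le3r$ we have $N^{-1}\sum|\psi_B(\sigma,z)|^2\le Cr^2$. By
(\ref{v}), the last sum in (\ref{accept}) then has second moment at most
$Cr^2\|t\|$. It is holomorphic in $z$, so its squared supremum on the ball of
radius $2r$ is at most $3^{2k}$ times its mean square on the ball of radius
$3r$. By Markov's inequality, a suitable $C$ in (\ref{accept}) makes the
acceptance probability at least $1/2$. Let $K_t(\sigma,\sigma')$ be the law of
$\sigma'$ given acceptance. Set $K_t(\sigma,\cdot)=0$ if $\sigma$ is not
regular.

\smallskip
{\it Step 3: likelihood ratios.} Put
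\[
p_z(\sigma)=\prod_j\pi_j(z)^{\sigma_j}\{1-\pi_j(z)\}^{1-\sigma_j},\qquad
\mu(\sigma)=\prod_B\binom{n}{n\bs_B}^{-1},\qquad f_z=p_z/\mu .
\]
Flipping coin $j$ from zero to one, in a group with current total $w$,
multiplies $f_z$ by $e^{\logit\pi_j(z)}(n-w)/(w+1)$. Flips in the other
direction give the reciprocal factors. By Lemma 1(b) and (\ref{v}), an accepted
move therefore satisfies
\[
f_z(\sigma')/f_z(\sigma)=\exp\Big\{\sum_Bv_B\psi_B(\sigma,z)
+O(\eta\|t\|+\|t\|^2/m)\Big\}\qquad(z\in\Omega_1).
\]
Note that $\sum\bar v_B\psi_B=t^T\Lambda$. Also
$\rho\{\sigma',\td(\sigma)\}\le Cr^2$, so
$\|\td(\sigma')-\td(\sigma)\|\le r$ by (\ref{pilot}). Thus (\ref{accept})
applies on $D_{\sigma'}$, and
\begin{equation}\label{LR1}
|e^{t^T\Lambda(\sigma,z)}f_z(\sigma)/f_z(\sigma')|\le e^{C\ell(t)}
\qquad(z\in D_{\sigma'}).
\end{equation}
For real $\delta\in\Delta$, compare $\psi_B(\sigma,\delta)$ with
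$\psi_B(\sigma,\td)$ and use (\ref{accept}). This gives
\[
\sum_Bv_B\psi_B(\sigma,\delta)=t^T\Lambda(\sigma,\td)
+O(r\|t\|^{1/2}+\|t\|\,\|\delta-\td\|).
\]
Since $\rho(\sigma,\td)\le\rho(\sigma,\delta)$, we conclude that
\begin{equation}\label{LR2}
f_\delta(\sigma')/f_\delta(\sigma)\le
\exp\{C\ell(t)+C\|t\|\rho(\sigma,\delta)\}.
\end{equation}

\smallskip
{\it Step 4: the shift nearly preserves $\mu$.} Put
$W_t(\sigma',\sigma)=\mu(\sigma)K_t(\sigma,\sigma')/\mu(\sigma')$. We claim that
\begin{equation}\label{row}
\sum_\sigma W_t(\sigma',\sigma)\le Ce^{C\eta\|t\|}.
\end{equation}
For each net point, consider the unconditioned move that always uses that point
to define $d_B$. The kernel $K_t$ is at most twice the sum of these finitely
many kernels, so it suffices to treat one of them. It is a product over groups
and is invariant under permutations within each group. Its row sum is thus a
product over groups of
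\[
\sum_w\{1-|w+\bar v(w)-w'|\}_+,\qquad \bar v(w)=V(w/n)\,t^Td_B/N,
\]
where $w'$ is the total of $\sigma'$ in the group. The function $\bar v$ has
Lipschitz constant $\vartheta\le C\|t\|/m\le1/2$. Let $w_0\in\R$ solve
$w_0+\bar v(w_0)=w'$. Then $|w+\bar v(w)-w'|\ge(1-\vartheta)|w-w_0|$, so the
sum is at most
\[
\sum_{w\in\mathbb Z}\{(1-|w-w_0|)_++2\vartheta I(|w-w_0|<2)\}\le1+8\vartheta .
\]
The product is at most $\exp(CN\|t\|/m)$, and $N/m\le1/n\le\eta$. This proves
(\ref{row}).

\smallskip
{\it Step 5: the map $S$.} Apply Lemma 2 with $C_1$ larger than the constants
in the exponents below. These constants come from Steps 1--4 and (\ref{tail}),
and do not depend on $C_1$. Let $q_\sigma=q_{F_\sigma}$, so that
$|q_\sigma|\le a^*(\sigma)\bar q$. For regular $\sigma'$ and
$z\in D_{\sigma'}$ define
\[
Sa(\sigma',z)=\int\sum_{\sigma\ \rm regular}q_\sigma(t)K_t(\sigma,\sigma')\,
e^{t^T\Lambda(\sigma,z)}\frac{p_z(\sigma)}{p_z(\sigma')}\,dt .
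\]
This is a local family. Write
$W_ta^*(\sigma')=\sum_\sigma W_t(\sigma',\sigma)a^*(\sigma)$. By (\ref{LR1}),
\begin{equation}\label{dom}
(Sa)^*(\sigma')\le\int\bar q(t)e^{C\ell(t)}W_ta^*(\sigma')\,dt .
\end{equation}
Now (\ref{S1}) follows from (\ref{row}) and Lemma 2.

Next, (\ref{LR2}) gives
\[
\sum_{\sigma'}p_\delta(\sigma')W_t(\sigma',\sigma)\le
p_\delta(\sigma)\exp\{C\ell(t)+C\|t\|\rho\}.
\]
With H\"older's inequality and (\ref{row}), this yields
$\|W_ta^*\|_p\le Ce^{C\ell(t)}\|a^*e^{C\|t\|\rho/p}\|_p$. On
$\{\rho\le3p\eta\}$ the last exponential is at most $e^{3C\eta\|t\|}$. On the
complement use
\begin{equation}\label{amgm}
C\|t\|\rho\le c_1m\rho^2+C'\|t\|^2/m
\end{equation}
and (\ref{tail}). That part of the norm is at most
$\|a\|\exp(C'\|t\|^2/m-cm\eta^2)$. Hence
$\|W_ta^*\|_p\le Ce^{C\ell(t)}(\|a^*\|_p+\|a\|/m)$, and (\ref{S2}) follows from
(\ref{dom}).

Finally, let ${\cal G}$ be the set of regular $\sigma'$ with
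$\delta\in D_{\sigma'}$. The definition of $S$ gives the exact identity
\[
E_\delta Sa(\sigma,\delta)=\sum_{\sigma\ \rm regular}p_\delta(\sigma)
\int q_\sigma(t)e^{t^T\Lambda(\sigma,\delta)}K_t(\sigma,{\cal G})\,dt .
\]
Suppose that $\rho(\sigma,\delta)\le r^4$. Every move then has
$\rho(\sigma',\delta)\le Cr^3\le r^2$, so $K_t(\sigma,{\cal G})=1$ by
(\ref{reg}). Also $\|\Lambda(\sigma,\delta)\|\le r^3/2$ and
$F_\sigma\{\Lambda(\sigma,\delta)\}=a(\sigma,\delta)$. By Lemma 2, the integral
is within $e^{-c_rm}\|a\|$ of $a(\sigma,\delta)-Ua(\sigma)$. If instead
$\rho(\sigma,\delta)>r^4$, then $|a-Ua|\le2\|a\|$, and by (\ref{amgm}) the
integral is at most $C\|a\|e^{c_1m\rho^2}$ in modulus. By (\ref{tail}), these
$\sigma$ contribute at most $e^{-c_rm}\|a\|$ in all. This proves
(\ref{S3}).\hfill$\square$

\medskip
Take $r$ so small that $Cr\le1/2$ in Lemma 3, and define the statistic
\[
\cT a=\sum_{l\ge0}US^la .
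\]
By induction, $\|(S^la)^*\|_p\le2^{-l}(\|a^*\|_p+l\|a\|/m)$. Summing this
bound, (\ref{S1}) and (\ref{S3}) over $l$ gives
\begin{equation}\label{T}
\begin{gathered}
|\cT a-Ua|\le Cr\|a\|,\qquad \|\cT a\|_p\le2(\|a^*\|_p+\|a\|/m),\\
|E_\delta\cT a-E_\delta a(\sigma,\delta)|\le2e^{-c_rm}\|a\| .
\end{gathered}
\end{equation}
If $\rho(\sigma,\delta)\le r^2$, then $\delta$ and $\delta^\dagger$ are both
within $Cr^2$ of the center of $D_\sigma$. There Cauchy's estimate bounds the
gradient of $a$ by $C\|a\|/r$. Hence
\begin{equation}\label{close}
|\cT a-a(\sigma,\delta)|\le Cr\|a\|\qquad\mbox{if }\rho(\sigma,\delta)\le r^2 .
\end{equation}
Let $\cE_\delta=\cE\cap\{\rho(\sigma,\delta)\le r^2\}$. By Lemma 1 and
(\ref{tail}), its complement has unconditional probability at most $e^{-c_rm}$.

\head{Proof of Theorem 1:} On $\cE$, regard $a$ as a function of $(\sigma,z)$,
restrict it to a local family, and put $T=\cT a$. Off $\cE$ put $T=0$. By
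(\ref{reg}), the restriction does not change $a(y,\delta)$ on $\cE_\delta$.
Choose $r$ with $Cr\le\varepsilon$, and apply (\ref{T}) and
(\ref{close}).\hfill$\square$

\head{Proof of Theorem 2:} By (C.3), the function $a_i(y,z)$ in (\ref{ai}) is
bounded and holomorphic on $\Omega$. To control the variability of the
estimator, we subtract a statistic and a term of mean zero from $a_i$ before
applying $\cT$.

For $d\in\Delta$, let $Q_i(d,z)$ be the integral (\ref{ai}) at $z$ with
$\xi_i(u;d)$ in place of $\hat\beta_i$. It is bounded, holomorphic in $z$, and
uniformly Lipschitz in $d$. Moreover,
\begin{equation}\label{Q}
\sup_{z\in\Omega}|a_i(y,z)-Q_i(\delta,z)|\le2R_i,\qquad
Q_i(\delta,\delta)=M_{1i}(\delta).
\end{equation}
Work on $\cE$, and put
\[
\Phi(\sigma,z)=N^{-1}\sum_B\{\bs_B-\pi_B(z)\}\nabla\pi_B(z).
\]
Call $\sigma$ nearly regular if $\rho(\sigma,\td)\le2r^2$ and $\td$ is within
$2r$ of $\Delta_0$. For such $\sigma$ the minimizer $\td$ is interior to
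$\Delta$, so $\Phi(\sigma,\td)=0$. For $\|z-\td\|<2r$, the Jacobian of $\Phi$ is
$-N^{-1}\sum\nabla\pi_B(\td)\nabla\pi_B(\td)^T+O(r)$. Let $\Gamma(\sigma,z)$ be
its average over the segment from $\td$ to $z$. By (\ref{pilot}),
\begin{equation}\label{Gam}
\Phi(\sigma,z)=\Gamma(\sigma,z)(z-\td),\qquad\|\Gamma^{-1}\|\le C .
\end{equation}
For these $(\sigma,z)$ define
\[
\phi(\sigma,z)^T=\Big[\int_0^1(\nabla_zQ_i)\{\td,\td+s(z-\td)\}\,ds\Big]^T
\Gamma(\sigma,z)^{-1},
\]
so that $\phi^T\Phi=Q_i(\td,z)-Q_i(\td,\td)$. Put $\phi=0$ for all other
$(\sigma,z)$.

Let $\sigma^j$ be $\sigma$ with its $j$th coin set to zero, and define
\[
Z(\sigma,z)=(Nn)^{-1}\sum_B\sum_{j\in B}
\{\sigma_j-\pi_j(z)\}\,\phi(\sigma^j,z)^T\nabla\pi_B(z).
\]
This is bounded. Since $\sigma^j$ is independent of $\sigma_j$ given $\cF$, we
have $E_\delta\{Z(\sigma,\delta)\mid\cF\}=0$.

Let $\sigma$ be regular. By (\ref{pilot}), $\sigma^j$ is nearly regular and
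$\|\td(\sigma^j)-\td(\sigma)\|\le Cr^2$. Changing one coin changes $\Phi$ and
its Jacobian by $O(1/m)$. Applying (\ref{Gam}) at $z=\td(\sigma^j)$ therefore
gives $\|\td(\sigma^j)-\td(\sigma)\|\le C/m$. It follows that
$\phi(\sigma^j,\cdot)$ is holomorphic on $D_\sigma$ and within $C/m$ of
$\phi(\sigma,\cdot)$ there. Hence
\[
Z(\sigma,z)=Q_i(\td,z)-Q_i(\td,\td)+O(1/m)\qquad(z\in D_\sigma).
\]
Let $\tilde a$ be the local family obtained by restricting
$a_i(y,z)-Q_i(\td,\td)-Z(\sigma,z)$. By (\ref{Q}),
\begin{equation}\label{small}
\|\tilde a\|\le C,\qquad \tilde a^*\le C(R_i+\|\td-\delta\|+1/m).
\end{equation}
The estimator is
\begin{equation}\label{est}
T_i=\{Q_i(\td,\td)+\cT\tilde a\}I(\cE),\qquad
\mspe_i=E\{\max(T_i,0)\mid y\}.
\end{equation}
The last expectation is over the auxiliary randomization and does not involve
$\delta$. Clearly $|T_i|\le C$.

From now on expectations are unconditional. By (\ref{T}), (\ref{reg}),
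(\ref{aiprop}) and the zero mean of $Z$, we have
$|E_\delta T_i-M_i(\delta)|\le Ce^{-c_rm}$. Thus
\begin{equation}\label{bias}
|E_\delta(\mspe_i)-M_i(\delta)|\le Ce^{-c_rm}+E_\delta\max(-T_i,0).
\end{equation}

(i) On $\cE_\delta$ we have $|Z(\sigma,\delta)|\le Cr^2$. So (\ref{close}) and
(\ref{aiprop}) give $T_i\ge a_i(y,\delta)-Cr\ge M_{1i}(\delta)-Cr$. Fix $r$
with $Cr\le\varepsilon$. Then $T_i\ge0$ on $\cE_\delta$, and (\ref{bias})
proves (i).

(ii) On $\cE_\delta$, (\ref{Gam}) gives
$\|\td-\delta\|\le C\|\Phi(\sigma,\delta)\|$. Given $\cF$, the vector
$\Phi(\sigma,\delta)$ is an average of $Nn$ bounded independent terms of mean
zero. By Hoeffding's inequality its $L^p$ norm is at most $C(p/m)^{1/2}$. A
bounded variable supported on $\cE_\delta^c$ has $L^p$ norm at most
$Ce^{-c_rm/p}\le C_r(p/m)^{1/2}$. Hence (\ref{T}), (\ref{Q}) and (\ref{small})
give
\[
\|T_i-M_{1i}(\delta)\|_p\le C_r\{\|R_i\|_p+(p/m)^{1/2}\}.
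\]
By (\ref{Q}), $|M_i-M_{1i}|\le2E_\delta R_i$, so the same bound holds for
$T_i-M_i(\delta)$. Taking the positive part of $T_i$, and then a conditional
expectation, cannot increase this norm.

(iii) Now $\|T_i-M_i\|_p\le C_r(p/m)^{1/2}$ for all $p\ge1$, with $C_r$
depending also on $C_0$. Equivalently,
$P_\delta(|T_i-M_i|>s)\le2e^{-c_rms^2}$ for all $s>0$. Therefore
\[
E_\delta\max(-T_i,0)\le2\int_0^\infty e^{-c_rm(M_i+s)^2}ds
\le C_rm^{-1/2}e^{-c_rmM_i^2}.
\]
Since $M_i\le C$, the first term of (\ref{bias}) has a bound of the same
form.\hfill$\square$

\head{Proof of Theorem 3:} Use the parameter $w=A/(1+A)$. Put
$\hat w=\hat A/(1+\hat A)$ and $Y=\sum y_j^2$. The density of $y$ and the MSPE
are
\[
p_w(y)=\Big(\frac{1-w}{2\pi}\Big)^{m/2}e^{-(1-w)Y/2},\qquad
M(w)=\frac{w}{1-w}+\int(\hat w^2-2w\hat w)\,y_i^2\,p_w(y)\,dy .
\]
Both are holomorphic for $|w|<1/2$, where
$|p_w|\le p_{{\rm Re}\,w}\exp\{m({\rm Im}\,w)^2\}$. For real $w$ with
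$|w|\le8t$, the $L^4$ norm of $\hat w$ under $p_w$ is at most $Ct$. For $w=-t$
it is at most $Cm^{-1/2}$. By H\"older's inequality, for large $m$,
\begin{equation}\label{M}
|M(w)|\le Cte^{Cmt^2}\quad(w\in\mathbb C,\ |w|\le8t),\qquad M(-t)\le-t/2 .
\end{equation}

Let $b=\sup_{t\le w\le3t}|E_wT-M(w)|$. These values of $w$ correspond to values
of $A$ in $[t,4t]$. We may assume that $b\le t$. Put $X=(Y-E_{2t}Y)/2$ and
$Z(u)=E_{2t}e^{uX}$, so that $p_{2t+u}=p_{2t}e^{uX}/Z(u)$. The chi-squared
moment generating function gives $|Z(u)|\le e^{Cmt^2}$ for $|u|\le6t$, and
Jensen's inequality gives $Z(-3t)\ge1$. Define
\[
F_1(u)=E_{2t}(Te^{uX}),\qquad F_2(u)=Z(u)M(2t+u).
\]
Since $T\ge0$, we have $|F_1(u)|\le F_1({\rm Re}\,u)$. So $F_1-F_2$ is
holomorphic and bounded by $Cte^{Cmt^2}$ for $|u|<t$. On the real diameter it
is bounded by $be^{Cmt^2}$.

We use the following case of the two-constant theorem (Ransford, 1995, \S4.3).
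If a holomorphic function is bounded by $K$ on a disc and by $sK$ on a
diameter, with $s\le1$, then it is bounded by $s^\alpha K$ on the concentric
disc of half the radius. Here $\alpha>0$ is an absolute constant. Thus
$|F_1-F_2|\le Ct(b/t)^\alpha e^{Cmt^2}$ for $|u|\le t/2$. Let $F_{1,L}$ and
$F_{2,L}$ be the Taylor polynomials of degree $L$ at zero. Cauchy's estimates
give
\begin{equation}\label{taylor}
|F_{1,L}(-3t)-F_{2,L}(-3t)|\le C6^Lt(b/t)^\alpha e^{Cmt^2}.
\end{equation}

For even $L$, the polynomial $\sum_{l\le L}x^l/l!$ is positive on $\R$.
Therefore
\[
F_{1,L}(-3t)=E_{2t}\Big\{T\sum_{l\le L}(-3tX)^l/l!\Big\}\ge0 .
\]
On the other hand, (\ref{M}) and Cauchy's estimates on $|u|=6t$ give
$F_{2,L}(-3t)\le-t/2+C2^{-L}te^{Cmt^2}$. Since $mt^2\ge1$, this is at most
$-t/4$ for some even $L\le Cmt^2$. Now (\ref{taylor}) yields
$b\ge te^{-Cmt^2}$.

For the last assertion, (C.1)--(C.3) hold as for Model I in Proposition 1, with
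$\Delta=[-1/2,2]$. We have
$|\hat\beta_i(u,y_{-i})-\xi_i(u;A)|\le|u|\,|\hat A(u,y_{-i})-A|$ and
\[
|\hat A(u,y_{-i})-A|\le
\min\Big\{1,\Big|m^{-1}\sum_{j\ne i}y_j^2-1-A\Big|\Big\}+u^2/m .
\]
By Bernstein's inequality, the minimum has $L^p$ norm at most $C(p/m)^{1/2}$.
The weight in $R_i$ has Gaussian tails, so
$\|R_i\|_p\le C(p/m)^{1/2}$.\hfill$\square$

\head{Proof of Theorem 4:} Choose $c$ so that $T^\circ=\mspe_i$ has bias at
most $\tau/4$ on $\Delta_0$. By Chebyshev's inequality, each batch mean is
within $\tau/4$ of the current bias at $\delta_l$ with probability at least
$3/4$. By Hoeffding's inequality, the median fails to be so with probability at
most $(\tau/m)^K$, where $K$ can be made as large as we wish. The first
$4J\bar M^2\tau^{-2}+1$ rounds involve a number of medians that is polynomial
in $m/\tau$. So all of them are accurate with probability at least $1-\tau$.
Work on this event.

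Put $\Psi(T)=\sum_lE_{\delta_l}(T-T^\circ)^2$, so that
$\Psi(T^{(0)})\le J\bar M^2$. At an update with index $l$ and sign $s$ we have
$sE_{\delta_l}(T-T^\circ)\ge\tau/2$. Truncation to $[0,\bar M]$ cannot increase
$\Psi$. Also $\sum_{l'}E_{\delta_{l'}}(w_lf)=E_{\delta_l}f$ for every bounded
statistic $f$. The update thus changes $\Psi$ by at most
\[
-\tau sE_{\delta_l}(T-T^\circ)+(\tau^2/4)E_{\delta_l}w_l\le-\tau^2/4 .
\]
This bounds the number of updates. The bound on ${\rm rmse}(T)$ follows from
$\Psi(T)\le\Psi(T^{(0)})$ and the triangle inequality.

At stopping, the bias is at most $5\tau/4$ on the net. By (C.1), the total
variation distance between the laws of $y$ at $\delta$ and $\delta'$ is at most
$Cm\|\delta-\delta'\|$. Since $T$ and $a_i$ are bounded and $a_i$ is Lipschitz
in $\delta$, the bias has Lipschitz constant $Cm$. It is therefore at most
$C\tau$ on $\Delta_0$.\hfill$\square$

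\head{Proof of Proposition 1:} Choose $\Delta$ with $A$ bounded away from zero.
The density of $\theta_j$ is holomorphic in $\delta$. Its modulus is at most
$Ce^{-c\theta^2}$ on a small $\Omega$, and it is at least $ce^{-C\theta^2}$ on
$\Delta$. The sampling density does not involve $\delta$. Hence the $g_{jl}$
are holomorphic and $\int G_j\le C$. Splitting the integral over $\theta$ at
$|\theta|=K$ gives $G_j\le C(K)\min_\Delta g_j+e_{jK}$, where
$\int e_{jK}\,d\nu_j\to0$ uniformly as $K\to\infty$. The integral in (C.1) is
then at most $\gamma C(K)\int G_j+\int e_{jK}$. This proves (C.1).

For (C.2), let $\varphi(\theta)$ be the difference of two distinct normal
densities, or a nonzero directional derivative of a normal density with respect
to its mean and variance. Then $\varphi$ changes sign at most twice. Since $h$
is strictly increasing, some polynomial in $h(\theta)$ of degree at most two
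has the same signs as $\varphi$, and so has a positive integral against
$\varphi$. In each model this polynomial is the conditional expectation, given
$\theta_j=\theta$, of a quadratic in $y_j$. Therefore the map from the mean and
variance of $\theta_j$ to $g_j\in L^1$ is injective, with injective derivative.
By compactness, including in $s_j$ or $n_j$,
\[
\int|g_j(\cdot;\delta)-g_j(\cdot;\delta')|\,d\nu_j\ge
c\{|x_j^T(\lambda-\lambda')|+|A-A'|\}.
\]
The assumptions on the $x_j$ now give (C.2).

For (C.3), it suffices to bound $\xi_i$ and its gradient by a polynomial in
$|u|$, because all moments of the $G_{il}$ are bounded. In Model I, $\xi_i$ is
linear in $u$. In Model II the sample space is finite. In Model III put
$Z=(u-e^{\theta_i})^2/(2s_i)+c\theta_i^2$, with $c$ small. Then
\[
E_\delta(e^Z\mid y_i=u)\le C/g_i(u;\delta)\le Ce^{Cu^2}.
\]
So every conditional moment of $Z$, and hence of $|\theta_i|$ and
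$e^{\theta_i}$, grows at most polynomially in $|u|$. The gradient of $\xi_i$ is
the conditional covariance of $e^{\theta_i}$ with the score of the normal
density, which is quadratic in $\theta_i$. This proves (C.3) and the claim
about EBPs.

In Model I, $g_j$ is the $N(x_j^T\lambda,s_j+A)$ density, and
\[
\xi_j=\frac{Au+s_jx_j^T\lambda}{s_j+A},\qquad g_{j1}=\xi_jg_j,\qquad
g_{j2}=\Big(\xi_j^2+\frac{s_jA}{s_j+A}\Big)g_j .
\]
These formulas extend to $A\ge-\inf_js_j/2$. There
$ce^{-Cu^2}\le g_j\le G_j\le Ce^{-cu^2}$, and the normal family satisfies the
above $L^1$ lower bound. So (C.1)--(C.3) hold with a set $\Delta$ whose
interior contains the points of $\Delta_0$ with $A=0$.\hfill$\square$

\end{document}
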